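# Fixed-Point Quantum Circuits of Polylogarithmic Depth for Interacting Scalar Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation inequalities and interaction-picture operators are used to construct volume-independent circuits that prepare the ground state of lattice $\phi^4$ theory, with proven error bounds, in any dimension and at arbitrarily strong coupling. The only spectral input is the mass gap of the target theory, and in a nonzero external field no gap needs to be assumed. At fixed couplings, $N$ sites are prepared to error $\epsilon$ with $N\,\mathrm{polylog}(N/\epsilon)$ gates in depth $\mathrm{polylog}(N/\epsilon)$. In 1+1 dimensions, these bounds hold uniformly in the lattice spacing.

## I. Introduction

A quantum simulation of a field theory begins with its vacuum, upon which wave packets are built and correlation functions are measured [1]. The field is placed on a spatial lattice and digitized onto qubits. Predictions then follow from two limits, infinite volume and vanishing lattice spacing $a$. A useful preparation circuit must remain affordable in both limits and in the presence of interactions.

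The free scalar vacuum can be prepared in polynomial time [2], and with a gate count quasilinear in the number of sites [3]. Klco and Savage showed that the controlled rotations preparing it can be localized [4], and that their angles approach fixed points as the volume grows [5]. Their circuit visits the sites in sequence. With $n_Q$ qubits per site and controls reaching $d$ sites, it uses of order $2^{(d+1)n_Q}$ angles per site, which is exponential in the correlation length in lattice units. Reference [5] anticipates an extension to interacting fields without deriving it, and leaves the continuum limit aside.

For interacting fields, the established route is adiabatic [1,6,7], with a cost set by a gap along the path that is assumed or estimated. Reference [6] proposed reaching the broken phase by slowly removing an external field. Scalable variational circuits [8] carry over the fixed-point idea, with numerical error control. For finite-dimensional spins, shallow circuits are known when an entire path is gapped [9,10], and Lee–Yang gap bounds have recently given polynomial-time algorithms [11]. Time evolution in lattice $\phi^4$ theory can now be simulated at quasilinear cost, given an initial state and a fixed lattice spacing [12]. Such geometrically local methods need depth of order $1/a$ to evolve for one physical correlation time.

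In this work, fixed-point circuits of polylogarithmic depth are derived for interacting $\phi^4$ theory. The potential is softened at large field values so that it still obeys the Griffiths–Hurst–Sherman (GHS) inequality but becomes Gaussian in a strong external field. This connects the target to a free vacuum along paths whose gap never falls below a quarter of the target gap. The paths are followed cell by cell, using operators that are linear combinations of field displacements computed in a small periodic volume. In 1+1 dimensions, the depth is governed by the interaction strength in physical units, and grows only polylogarithmically as $a\to0$. No earlier construction appears to give these guarantees for an interacting field.

## II. Interacting Scalar Field Ground State

On the periodic lattice $\Lambda=\mathbb Z_L^D$, with $L$ a power of two and $N=L^D$, define in lattice units

$$
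H[U]=\frac12\sum_x\pi_x^2+\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_xU_x(\phi_x). \tag{1}
$$

The target potential is $U_\star=\frac{\mu}{2}\phi^2+\frac{\lambda}{4}\phi^4-h\phi$, with $\lambda\ge0$, $\mu$ of either sign and, by reflection, $h\ge0$. Choose a mass scale $m\le1$, write $\xi=1/m$, and choose $g\ge2$ such that

$$
|\mu|,\lambda,h\le gm^2,\qquad L\ge\xi/g,\qquad \text{and either }\ \lambda\ge m^2/g\ \text{ or }\ \mu\ge m^2 . \tag{2}
$$

Fix an integer $\ell$ with $2^\ell\ge N\xi g$. Throughout, $C$ denotes constants and $P$ denotes polynomials in $g$ and $\ell$, both depending only on $D$. Register states are identified with step functions of the field, as described in Sec. III.

> **Main result.** Suppose that Eq. (2) holds and that $H[U_\star]$ has a gap of at least $m$. Then an explicit circuit of one- and two-qubit gates prepares its ground state, up to a phase and with ancillas restored, to error $2^{-\ell}$ in norm. It uses $O(\ell)$ field qubits and $P$ ancillas per site, and
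> $$\text{depth}\le\xi^{2(D-1)}P,\qquad \text{gates}\le N\xi^{2(D-1)}P. \tag{3}$$
> With nearest-neighbor gates only, the depth is at most $\xi^{2D-1}P$. The gap hypothesis can be dropped if $\mu\ge m^2$, or if both $\lambda$ and $h$ are at least $m^2/g$.

A quantity is called *moderate* if it is at most $2^{O(\ell)}$. An error is *negligible* if it can be made at most $2^{-C\ell}$, for any desired $C$, by enlarging constants in the construction. Those constants are fixed in the order in which they appear, except that the initial mass $M_J$ below is fixed first.

The ground state $\psi$ of $H[U]$ is unique and positive. Its Euclidean path measure is a limit of finite ferromagnets, obtained by discretizing a periodic time direction, and it inherits two inequalities.

- **FKG** [13]. For arbitrary on-site potentials, increasing functions of the field are positively correlated.
- **GHS**, in the form of Ref. [14]. Third cumulants of the field are nonpositive if $U_x=W(\phi)-h_x\phi$, where $h_x\ge0$, $W$ is even and $C^1$, and $W'$ is convex on $[0,\infty)$.

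As observed by Simon [15], FKG allows one correlator to determine the gap. Let $S=\sum_x\phi_x$ and $\Gamma(t)=\mathrm{Cov}(S(0),S(t))$. If $|\partial_xF|\le1$ for all $x$, then $S\pm F$ are increasing. Adding the two FKG inequalities that pair $S\pm F$ with $S\mp F$ gives $\mathrm{Cov}(F(0),F(t))\le\Gamma(t)$. The vectors $F\psi$ span a dense set, so

$$
\mathrm{gap}=-\lim_{t\to\infty}t^{-1}\ln\Gamma(t). \tag{4}
$$

Under the GHS hypotheses, $\Gamma(t)$ is nonincreasing in each $h_x$. Raising any $h_x$ therefore cannot lower the gap, as in Ref. [16].

*Large fields.* Suppose that, for some $M\ge m$,

$$
|U_x'(\phi)-M^2(\phi-c)|\le M^2R\qquad\text{for all }x\text{ and }\phi. \tag{5}
$$

Then, in every eigenstate with excitation energy at most $M$,

$$
\mathrm{Prob}\big(|\phi_x-c|>R+u\big)\le2e^2e^{-u^2/2\sigma^2},\qquad \sigma^2=\min(1/M,\;g+\ell). \tag{6}
$$

To derive this, let $\Omega^2=M^2-\nabla^2$. A mode with wave number $2\pi n/L$ in the first direction, $|n|\le L/2$, has frequency at least $\max(M,4|n|/L)$. Summing over modes gives $N^{-1}\mathrm{Tr}\,\Omega^{-1}\le\sigma^2$.

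By Eq. (5), the path measure is the free measure of mass $M$ centered at $c+R$, multiplied by a decreasing function. By FKG, increasing functions have expectations no larger than in that free measure. Let $F$ be $e^{\theta(\phi_x-c)}$, with $\theta>0$, capped at a finite value, and set

$$
\mathcal A=e^{-(H-E_0)/M}\,F\,e^{-(H-E_0)/M}.
$$

This operator is compact and has a positive kernel, so $\|\mathcal A\|=\lim_j\langle\psi,\mathcal A^j\psi\rangle^{1/j}$. The matrix element is the expectation of $j$ factors of $F$ spaced by $2/M$ in time. The Gaussian comparison gives

$$
\ln\|\mathcal A\|\le\theta R+\frac{\theta^2}{2N}\mathrm{Tr}\,\frac{\coth(\Omega/M)}{2\Omega}\le\theta R+\frac{\theta^2\sigma^2}{2}.
$$

In the eigenstates considered, $\langle F\rangle\le e^2\|\mathcal A\|$. Removing the cap, optimizing $\theta$, and repeating the argument for $-\phi$ yields Eq. (6).

*Replacing a potential.* Let $U$ and $\tilde U$ be bounded in magnitude by moderate multiples of $1+\phi^4$. Assume that:

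- $\tilde U$ obeys Eq. (5), with $c$ and $R$ moderate;
- either $\tilde U\le U$, or $U$ also obeys Eq. (5);
- $U=\tilde U$ for $|\phi-c|\le R+C\sigma\sqrt\ell$, with $C$ large;
- $H[U]$ has a gap of at least $\gamma$, where $\gamma\le M$ and $1/\gamma$ is moderate.

Then $H[\tilde U]$ has a gap of at least $\gamma/2$, and the two ground states differ negligibly.

Indeed, Eq. (6) gives $\|(H-\tilde H)\chi\|\le\eta$, with $\eta$ negligible, for every eigenstate $\chi$ of $\tilde H$ with excitation energy at most $M$. The variational principle gives $E_0\le\tilde E_0+\eta$. The second assumption gives $\tilde E_0\le E_0+\eta$. If $\tilde E_1-\tilde E_0<\gamma/2$, the min–max principle would give

$$
E_1\le\tilde E_1+2\eta<E_0+\gamma/2+3\eta,
$$

which is a contradiction. Finally, $\langle\tilde\psi,(H-E_0)\tilde\psi\rangle\le2\eta$, so $\tilde\psi$ has weight at most $2\eta/\gamma$ orthogonal to $\psi$.

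*A path from the free vacuum.* Set $\Phi=C_1g\ell$ with $C_1$ large, so that $\Phi\ge C_1\sigma\sqrt\ell$. Define

$$
M^2=\mu+3\lambda\Phi^2,\qquad W=\tfrac12M^2\phi^2+w,\qquad w''=-3\lambda(\Phi^2-\phi^2)_+, \tag{7}
$$

with $w(0)=w'(0)=0$. Since $W''=\mu+3\lambda\min(\phi^2,\Phi^2)$, the potential $W$ satisfies the GHS hypotheses. Moreover, $W-h\phi$ equals $U_\star$ for $|\phi|\le\Phi$ and lies below it elsewhere. Either alternative in Eq. (2) gives

$$
m^2\le M^2\le m^2P,\qquad |w'|+h\le2\lambda\Phi^3+h\le\tfrac45M^2\Phi . \tag{8}
$$

The replacement rule applies with $c=0$ and $R=4\Phi/5$. Thus $H[W-h\phi]$ has a gap of at least $m/2$, and its ground state differs negligibly from the target.

Now let $h_1=3M^2\Phi$ and $h_x=(1-s_x)h_1+s_xh$, with $s\in[0,1]^\Lambda$. By GHS, every $H[W-h_x\phi]$ has a gap of at least $m/2$.

At $s=0$, the potential coincides for $\phi\ge\Phi$ with a parabola of curvature $M^2$ centered at $c_0=3\Phi+2\lambda\Phi^3/M^2$. Both the potential and the parabola obey Eq. (5) with $c=3\Phi$ and $R=4\Phi/5$. The ground state at $s=0$ is therefore, up to negligible error, the free vacuum of mass $M$ displaced by $c_0$.

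To make the perturbation bounded, fix an even, $C^3$, piecewise polynomial $\zeta$ with values in $[0,1]$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Replace $w-h_x\phi$ by $(w-h_x\phi)\,\zeta(\phi/\Phi_2)$. Both functions have slope at most $C_2M^2\Phi$, where $C_2=4+4\sup|u\zeta'(u)|$ does not depend on $\Phi_2$. Taking $\Phi_2=(C_2+1)\Phi$, the replacement rule leaves a gap of at least $m/4$ for every $s$ and changes the ground states negligibly.

The resulting family is an example of what will be called a *leg*:

$$
H_s=H_0+\sum_xV_x(\phi_x),\qquad V_x=(1-s_x)V^{(0)}+s_xV^{(1)},\qquad H_0=H[\tfrac12M^2\phi^2]. \tag{9}
$$

In a leg, every $H_s$ has a gap of at least $\gamma$. The two potentials are compactly supported piecewise polynomials satisfying

$$
V(\phi)=\int\hat V(k)\,e^{ik\phi}\,dk,\qquad |\hat V(k)|\le\frac{CM^2\Phi^3}{(1+\Phi|k|)^4}. \tag{10}
$$

Here Eq. (10) follows from $\|V\|_1\le CM^2\Phi^3$ and the bound $CM^2/\Phi$ on the total variation of $V'''$. For $j=0,1,2$, it gives $\int|k|^j|\hat V|\le\kappa_j:=CM^2\Phi^{2-j}$.

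The free vacuum is itself reached through legs. Let $M_j^2=(1+\epsilon_0)^jM^2$ and $\Phi_j=C_1\sigma_j\sqrt\ell$, where $\sigma_j$ is $\sigma$ evaluated at mass $M_j$. Use the free mass $M_j$ with

$$
V^{(0)}=\tfrac12\epsilon_0M_j^2\phi^2\zeta(\phi/\Phi_j),\qquad V^{(1)}=0.
$$

For a small constant $\epsilon_0$, Eq. (5) holds with $c=0$ and $R=\Phi_j/2$. Omitting $\zeta$ gives a larger, harmonic potential with a gap of at least $M_j$. This leg therefore has $\gamma=M_j/2$ and connects the vacua of masses $M_{j+1}$ and $M_j$. Choose $J=O(\ell)$ with $M_J\ge C2^{\ell}$. Multiplying the overlaps of the normal modes shows that the vacuum of mass $M_J$ is within $C\sqrt N/M_J^2$ of a product of single-site Gaussians.

*Removing the gap hypothesis.* If $U''\ge m^2$, Theorems 6.1 and 4.1 of Brascamp and Lieb [17] give a gap of at least $m$. This covers $\mu\ge m^2$. For $\lambda,h\ge m^2/g$, the Lee–Yang argument of Refs. [18] can be made uniform in the lattice spacing, up to a factor $P$, as follows.

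Begin with a strong field, $h_2=55\lambda\Phi^3>h$. For $\phi<\Phi$, replace the even part $U_e$ of $U_\star$ by its tangent parabola at $\Phi$ with curvature $m^2$. The result satisfies $\tilde U_e''\ge m^2$. It also satisfies $\tilde U_e\le U_e$, because

$$
U_e(\Phi+u)-U_e(\Phi)-U_e'(\Phi)u\ge\tfrac12(\mu+\lambda\Phi^2)u^2\ge\tfrac12m^2u^2 .
$$

Consider the ground state of $\tilde U_e-h_2\phi$. The Brascamp–Lieb variance bound holds under every linear tilt of the path measure. Hence $\phi_x$ is sub-Gaussian about its mean $\bar\phi$, with variance parameter at most $g+\ell$. Translation invariance and $\langle[\pi_x,H]\rangle=0$ give

$$
h_2=\langle\tilde U_e'\rangle\le2\lambda\langle\max(\phi,\Phi)^3\rangle.
$$

If $\bar\phi\le2\Phi$, the right side is at most $54\lambda\Phi^3$, so in fact $\bar\phi>2\Phi$. The modified region then has negligible weight, and $E_0\le\tilde E_0+m/2$. Since $E_1\ge\tilde E_1\ge\tilde E_0+m$, the quartic theory has a gap of at least $m/2$ at $h_2$.

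Next, work at inverse temperature $\beta$ in a complex field $z$. Let $S_t$ be the integral of $S$ over $[t,t+1]$, and let $\Gamma_t(z)=\mathrm{Cov}(S_0,S_t)$. The Lee–Yang theorem for $\phi^4$ [16] states that the partition function is nonzero whenever the spacetime-dependent field has positive real part. In that region $\mathrm{Re}\langle S_0\rangle\ge0$, since this holds spin by spin in the Ising approximants of Ref. [16].

Carathéodory's inequality, applied to a variation of the field on $[t,t+1]$, gives $|\Gamma_t(z)|\le2\,\mathrm{Re}\langle S_0\rangle/\mathrm{Re}\,z$. Harnack's inequality then bounds $\Gamma_t(z)/z^2$ on $\mathrm{Re}\,z\ge h/2$, uniformly in $t$ and in large $\beta$. On the ray $z\ge h_2$, FKG and GHS give $0\le\Gamma_t(z)\le\Gamma_t(h_2)$. The harmonic measure of this ray in the slit half-plane, seen from $h$, is

$$
\nu=\frac2\pi\arcsin\frac{h}{2h_2-h}\ge\frac{h}{\pi h_2}.
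$$

The two-constants theorem gives $\Gamma_t(h)\le C'\,\Gamma_t(h_2)^\nu$, with $C'$ independent of $t$ and $\beta$. Taking $\beta\to\infty$ and then using Eq. (4),

$$
\mathrm{gap}\ge\frac{hm}{2\pi h_2}\ge\frac mP . \tag{11}
$$

The gap hypothesis thus holds after replacing $m$ by $m/P$ and $g$ by $gP^2$, which preserves the form of Eq. (3).

## III. Quantum Circuitry

Each leg is traversed by changing one cell at a time, following the strategy of Ref. [10]. Partition the lattice into cubic cells of side $r$, a power of two fixed below. Around a cell $b$, place a concentric block $B$ of side $3r$. Around that, place a window $B^+$ of side $8r$ with a margin of at least $2r$. If $8r>L$, take $b=B=B^+=\Lambda$, and no localization is needed.

An elementary step raises $s_x$ by $1/n$ on $b$, where $n=\lceil Cr^D\kappa_0/\gamma\rceil$. It adds to $H_s$ the operator

$$
Y=\frac1n\sum_{x\in b}\big(V^{(1)}-V^{(0)}\big)(\phi_x),\qquad\|Y\|\le\gamma .
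$$

Switch $Y$ on with the schedule $f(u)=[1+e^{1/u-1/(1-u)}]^{-1}$. Its derivatives vanish at $u=0,1$ and obey $|f^{(j)}|\le C^j(j!)^2$.

Theorem 1 of Ref. [10] applies to a finite-dimensional path with ground energy zero, a gap of at least $\gamma$, derivatives vanishing at both ends, and $\|H^{(j)}\|\le\gamma C^j(j!)^2$. For such a path, evolution for time $T$ follows the ground state, up to a phase, with error at most $Ce^{-\sqrt{\gamma T}/C}$.

Subtracting the ground energy preserves these hypotheses, because that energy is analytic in $f$ on discs of radius $1/4$ and varies there by at most $\gamma/2$. The bound does not involve $\|H_s\|$. It therefore extends to the present case by compressing to the lowest eigenspaces of $H_s$ and taking their dimension to infinity, under which gaps, ground states and propagators converge.

With $T=C\ell^2/\gamma$ and $\tau_t(Y)=e^{iH_st}Ye^{-iH_st}$, the interaction-picture propagator

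$$
G=\mathcal T\exp\Big[-i\int_{-T}^0f(1+t/T)\,\tau_t(Y)\,dt\Big] \tag{12}
$$

consequently maps the ground state $\psi_s$ to the next ground state, up to a phase and a negligible error.

*Localization.* Let $\tau^B$ and $G^B$ be defined by dropping all $V_x$ outside $B$. The error is controlled by a Lieb–Robinson bound of the type proved in Ref. [19]. With $\Sigma(t)=\Omega^{-1}\sin\Omega t$, the free and interacting Heisenberg fields are

$$
\begin{aligned}
\phi_y(t)&=\sum_x\big[(\cos\Omega t)_{yx}\,\phi_x+\Sigma_{yx}(t)\,\pi_x\big],\\
\tau^B_t(\phi_y)&=\phi_y(t)-\int_0^t\sum_{x\in B}\Sigma_{yx}(t-t')\,\tau^B_{t'}\big(V_x'(\phi_x)\big)\,dt' .
\end{aligned} \tag{13}
$$

They differ by a bounded operator, and $Y$ preserves the domain of each linear field. The commutators below are therefore bounded. For either field $X$, Fourier expansion gives $\|[V(X),Y]\|\le\kappa_1\|[X,Y]\|$ and $\|[V'(X),Y]\|\le\kappa_2\|[X,Y]\|$.

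The Taylor series of $\Sigma$ gives

$$
\sum_ye^{d(x,y)}|\Sigma_{yx}(t)|\le\frac{\sinh v_0|t|}{v_0},\qquad v_0^2=M^2+8D,
$$

where $d$ is the lattice distance. For $t\ge0$, the quantity $F(t)=\sum_ye^{d(y,b)}\|[\tau_t^B(\phi_y),Y]\|$ thus satisfies

$$
F(t)\le Cr^D\kappa_1\frac{\sinh v_0t}{v_0}+\kappa_2\int_0^t\frac{\sinh v_0(t-t')}{v_0}F(t')\,dt' .
$$

Iterating gives $F(t)\le Cr^D\kappa_1\sinh(vt)/v$, with $v^2=v_0^2+\kappa_2\le C(1+M^2)$. Negative times are treated identically. Applying Duhamel's formula to $\tau-\tau^B$, and then to Eq. (12), yields

$$
\|G-G^B\|\le CT^2r^D\kappa_1^2\,e^{vT-r}. \tag{14}
$$

This is negligible when $r$ is the least power of two above $3vT+C\ell$.

Now pass to the interaction picture of $H_0$. There $G^B=\mathcal U_1\mathcal U_0^\dagger$, where $\mathcal U_0$ and $\mathcal U_1$ are the evolutions over $[-T,0]$ generated by

$$
K_0(t)=\sum_{x\in B}V_x(\phi_x(t)),\qquad K_1(t)=K_0(t)+f(1+t/T)\,e^{iH_0t}Ye^{-iH_0t}. \tag{15}
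$$

Write $K(t)$ for either generator. Its norm is at most $Cr^D\kappa_0$, with no contribution from the kinetic or gradient energy. This is what will remove the dependence on the lattice spacing.

*Displacements.* For $\mathbf z=(p_y,q_y)_{y\in\Lambda}$, let $\mathcal W(\mathbf z)=\exp i\sum_y(p_y\phi_y+q_y\pi_y)$. By Eqs. (10) and (13),

$$
V(\phi_x(t))=\int\hat V(k)\,\mathcal W\big(k\,\mathbf z_x(t)\big)\,dk,\qquad \mathbf z_x(t)=\big((\cos\Omega t)_{xy},\,\Sigma_{xy}(t)\big)_y . \tag{16}
$$

Each $\mathcal W$ is a tensor product of single-site operators.

Approximations to Eq. (16) need only be accurate on the states that arise while $G^B$ acts on $\psi_s$. All of these obey $\|\phi_y\chi\|,\|\pi_y\chi\|\le\mathcal M$ for a moderate $\mathcal M$. This holds initially because $\langle H_0\rangle$ exceeds its minimum by at most $2N\kappa_0$. It persists because the commutators of $\phi_y$ and $\pi_y$ with $K(t)$ have norm at most $Cr^D\kappa_1(1+T)$. On such states, the Weyl relations give

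$$
\big\|\big(\mathcal W(\mathbf z)-\mathcal W(\mathbf z')\big)\chi\big\|\le\|\mathbf z-\mathbf z'\|_1\big(\mathcal M+\|\mathbf z\|_\infty\big). \tag{17}
$$

Three replacements can now be made, each with negligible error.

1. Compute $\mathbf z_x(t)$ on the window $B^+$ with periodic boundary conditions. For $x\in B$, the two Taylor series agree through order $(\Omega^2)^{r}$. Their difference has $1$-norm at most $4e^{evT-r}$.
2. Cut off the $k$ integral at a moderate value, using Eq. (10). Divide the remainder into $|k|\le1/\Phi$ and $O(\ell)$ dyadic intervals. On each interval, $|\hat V|$ times the interval length is at most $C\kappa_0$.
3. Sample each interval, and time, on grids of $2^{O(\ell)}$ points, and round all numbers to $O(\ell)$ bits. The functions involved have moderate Lipschitz constants, so Eq. (17) controls the error.

*Digitization.* Divide $[-\phi_{\max},\phi_{\max})$ into $2^{n_Q}$ bins of width $\delta$. Let $\mathcal J$ be the isometry that sends each register state to the normalized indicator of its bin, on every site.

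Up to a known phase, a single-site displacement is $e^{ip\phi}e^{iq\pi}$. Replace the first factor by $e^{ip\hat\phi}$, where $\hat\phi$ is the bin value. Replace the second by the cyclic shift $X_q$ through the nearest whole number of bins. Then

$$
\begin{aligned}
\|(\mathcal J^\dagger e^{ip\phi}-e^{ip\hat\phi}\mathcal J^\dagger)\chi\|&\le|p|\delta,\\
\|(\mathcal J^\dagger e^{iq\pi}-X_q\mathcal J^\dagger)\chi\|&\le\mathcal M\delta+\frac{2\mathcal M}{\phi_{\max}-|q|-\delta},\\
\|(1-\mathcal J\mathcal J^\dagger)\chi\|&\le N\mathcal M\,(\delta+1/\phi_{\max}).
\end{aligned} \tag{18}
$$

The second line holds because a whole-bin shift is exact away from the ends of the register, and Chebyshev's inequality bounds the remainder. The third also uses the Poincaré inequality on each bin. A displacement changes the bound $\mathcal M$ only by a moderate amount, so these estimates apply successively to all factors, in either order. Some $n_Q=O(\ell)$ makes them negligible in every leg.

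Let $\hat K(t)$ be the Hermitian part of the resulting finite sum. It acts only on $B^+$, and $(\mathcal J^\dagger K-\hat K\mathcal J^\dagger)\chi$ is negligible along the exact evolution. By Duhamel's formula, the corresponding digitized evolutions map $\mathcal J^\dagger\psi_s$ to $\mathcal J^\dagger G^B\psi_s$ with negligible error.

*Gates.* The operator $\hat K(t)$ has a block encoding with normalization $\alpha=O(\ell r^D\kappa_0)$, constructed as follows.

1. Hadamard gates prepare uniform labels for $x$, the $k$ interval, the point within it, and a bit selecting the adjoint. Label ranges are padded to powers of two with zero weight.
2. A rotation and a phase on one ancilla supply the weight. The transform $\hat V$ has a closed form because $V$ is piecewise polynomial.
3. The labels and the time are copied to every site of the window by a binary tree.
4. Each site evaluates one Fourier mode of $\mathbf z_x(t)$. A reversible classical fast Fourier transform, with $O(\ell)$ layers of $O(\ell)$-bit arithmetic, delivers $(p_y,q_y)$ to site $y$.
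5. All sites apply their phase and shift in parallel. The workspace is uncomputed and the Hadamard gates are repeated.

The depth and the number of ancillas per site are polynomial in $\ell$.

Given such an encoding, the truncated Dyson algorithm of Low and Wiebe [20] implements evolution for time $T$ to error $\eta$ with $O\big((1+\alpha T)\log[(2+\alpha T)/\eta]\big)$ calls. Its further cost per call is linear in the number of encoding ancillas and logarithmic in $\alpha T$, $1/\eta$ and $T\int\|\partial_t\hat K\|\,dt$. The piecewise constant $\hat K$ is covered by smoothing its jumps between grid points, since its total variation is moderate. The failure amplitude is negligible, so no measurement is required.

An elementary step is thus a circuit on one window, called a *tile*, of depth $(1+r^D\kappa_0/\gamma)P$.

## IV. Fixed-Point Circuit

Color the cells by their coordinates modulo eight. Windows of one color are disjoint. A tile depends on $s$ only within its block $B$, which contains no other cell of that color. All tiles of one color are therefore identical and can be applied simultaneously. For the error analysis they may be ordered arbitrarily, since every intermediate $H_s$ has a gap of at least $\gamma$.

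Taking $n$ increments for each of the $8^D$ colors traverses a leg in depth

$$
\big(1+r^D\kappa_0/\gamma\big)^2P . \tag{19}
$$

For the interacting leg, $\gamma=m/4$, $\kappa_0\le m^2P$ and $r\le\xi P$. For a free leg, $\kappa_0/\gamma\le C\ell\min\big(1,(g+\ell)M_j\big)$ and $r\le(1+1/M_j)P$. In every case,

$$
r^D\kappa_0/\gamma\le\xi^{D-1}P . \tag{20}
$$

The complete circuit $\mathcal C_\ell$ has four stages.

1. Prepare a digitized Gaussian of mass $M_J$ on each site, with $\mathrm{poly}(\ell)$ gates [21].
2. Traverse the $O(\ell)$ free legs.
3. Shift every field by $c_0$.
4. Traverse the interacting leg.

The initial error is a small fraction of $2^{-\ell}$. Every later error was bounded on an exact ground state and is negligible, and the number of steps is moderate. By unitarity, the total error is at most $2^{-\ell}$.

Equations (19) and (20) give the depth in Eq. (3). Multiplying by the number of qubits gives the gate count. With nearest-neighbor gates, each layer of a tile is implemented by routing qubits across its window in depth $rP\le\xi P$. This proves the main result.

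Once the torus is larger than the windows, no gate of $\mathcal C_\ell$ depends on $L$. The tiles are given by closed formulas, and no ground state has to be computed classically. The same circuit can therefore be laid out on $\mathbb Z^D$, where it has a strict light cone of radius at most $\xi^DP$.

This circuit also approximates the infinite-volume vacuum. Suppose that Eq. (2) and the gap hypothesis hold for all $L\ge L_0$. For a finite region $X$, let $\varrho_\ell$ be the state that $\mathcal C_\ell$ produces on $X$ in the infinite lattice. It produces the same state on any torus wider than $X$ together with its light cone.

For $\ell\ge C\log[\xi gL_0(1+\mathrm{diam}\,X)]$, some torus with $L\ge L_0$ is wide enough for both $\mathcal C_\ell$ and $\mathcal C_{\ell+1}$ while still satisfying $2^\ell\ge N\xi g$. Comparing both circuits with its ground state shows that $\varrho_\ell$ and $\varrho_{\ell+1}$ are within $\frac32\,2^{-\ell}$ in trace distance. They therefore converge to a state $\varrho_\infty$, with

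$$
\tfrac12\|\varrho_\ell-\varrho_\infty\|_1\le3\cdot2^{-\ell}. \tag{21}
$$

Applying the main result on each large torus, with the smallest allowed $\ell$, identifies $\varrho_\infty$ as the thermodynamic limit of the ground states. Local accuracy $\epsilon$ is thus reached in depth $\mathrm{polylog}(1/\epsilon)$, independently of the volume.

The continuum limit in $D=1$ is taken along the Wick-ordered trajectory

$$
\lambda=a^2\lambda_R,\qquad h=a^2h_R,\qquad \mu=a^2\Big[\mu_R-\frac{3\lambda_R}{2\pi}\ln\frac{1}{am_R}\Big], \tag{22}
$$

with fixed physical couplings $\lambda_R>0$, $\mu_R$ and $h_R$, and a fixed physical mass scale $m_R$. For $m=am_R$ and a physical length of at least $1/m_R$, Eq. (2) holds with $g=O(\log N)$. The power of $\xi$ in Eq. (3) vanishes, leaving

$$
\text{depth}=\mathrm{polylog}(N/\epsilon),\qquad\text{gates}=N\,\mathrm{polylog}(N/\epsilon), \tag{23}
$$

uniformly in the lattice spacing and the volume. For $h_R\neq0$, this holds at all couplings with no spectral assumption. For $h_R=0$, it holds whenever the physical gap is at least $m_R$.

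The gate count in Eq. (23) is optimal up to logarithms, since every site must be addressed. The nearest-neighbor depth $\xi P$ is also optimal up to the factor $P$. Already in the free theory, the signs of the field averaged over two intervals of length $\xi$, separated by $\xi$, are correlated at order one. A nearest-neighbor circuit of depth below $\xi/2$ leaves them independent.

## V. Reflections

Fixed-point circuits exist for the interacting scalar vacuum, and their cost is controlled by the couplings and mass gap of the target alone. Relative to Ref. [5], interactions are included nonperturbatively and the depth falls from linear to polylogarithmic in the volume. The dependence on the correlation length falls from exponential to polynomial, and to polylogarithmic along the 1+1-dimensional continuum trajectory. The tiles differ from the controlled rotations of that work, and the convergence of those particular angles in the interacting theory is not established here.

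At $h=0$ in the ordered phase, tunneling makes the finite-volume gap very small, so a vacuum should be selected with $h>0$. The cost is then at most polynomial in $1/h$ by Eq. (11), and it does not grow as $h$ decreases while the gap remains above $m$. For $D\ge2$, the bounds are polynomial in $1/a$. Removing that dependence would require control of the short-distance fluctuations that make the generators in Eq. (15) large.

The degree of $P$ and the constants have not been optimized, and the registers are larger than those used in Ref. [5]. These circuits are intended for fault-tolerant devices. Section III uses only the free propagator and a gapped family of bounded on-site perturbations. It therefore applies to other scalar interactions whenever such a family can be found.
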